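\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Why Shill-Proof Auctions Are Dutch: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Komo, Kominers, and Roughgarden characterize the Dutch auction as the only public, orderly, optimal auction in which a fully informed seller cannot gain from shill bids. We give a short proof. Shill-proofness is used once, to fix the payments. The order of moves then follows from a single deviation by a real bidder, who shades her bid if a rival's action shows that shading is safe. Uniqueness as originally stated fails in the closing stage of the auction, around the reserve price. We prove it everywhere else and determine exactly which closing stages are possible.
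\end{abstract}

\section{Introduction}

\subsection{Shill Bidding and the Descending Clock}

\textbf{Shilling in Practice.}
A seller who bids under false names can make buyers believe that competition is stronger than it is. \citet{KKR}, henceforth KKR, document the practice at auction houses and on eBay. Whether it pays depends on the format. Fake bids can keep an English auction running after the last true rival has left. In a Dutch auction any bid stops the clock, so a fake bid merely buys the item back.

\textbf{Uniqueness of the Dutch Auction.}
KKR call an auction \emph{strongly shill-proof} if shilling is useless even to a seller who knows every value. Their main result (Theorem~3.6) says that Dutch auctions have this property, and that no other revenue-maximizing auction with public actions and fixed tie-breaking does.

Their proof of uniqueness divides the first departure from the Dutch auction into four cases and builds a profitable shilling strategy in each. It needs a formula for interim transfers at every history, a history-dependent pay-as-bid lemma, and, in the last case, a comparison of products of posterior probabilities. This paper shows that none of these is necessary.

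\subsection{Overview of Results}

\textbf{Payments.}
One chain of inequalities shows that a strongly shill-proof optimal auction charges the Dutch prices (Lemma~\ref{lem:pay}). Shills play no further part in the proof of uniqueness.

\textbf{Order of Moves.}
At those prices, a bidder with a value above the reserve is exactly indifferent between her own bid and the next lower one. She would therefore exploit any news that favors the lower bid. So, while she is still undecided, the rival types that she beats must all act alike (Lemma~\ref{lem:pool}). The only informative question that respects this restriction is the next question of the Dutch auction, and induction gives the characterization (Theorem~\ref{thm:main}).

\textbf{Two Corrections to the Statement.}
First, the argument stops at the reserve price, where there is no lower bid, and so does uniqueness. Example~\ref{ex:closing} satisfies all of KKR's hypotheses but asks the final questions in a different order. Our theorem therefore fixes every allocation and payment, and every move before a \emph{closing stage} that comprises at most $N+1$ offers, where $N$ is the number of bidders. Proposition~\ref{prop:closing} lists all possible closing stages, so nothing more about uniqueness can be proved.

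Second, KKR offer two versions of their monotonicity assumption. We use a weakening of the one stated for total transfers. The other, read literally, is not enough (Example~\ref{ex:mono}).

\subsection{Related Work}

The model, the characterization, and the reason that Dutch auctions deter shilling are due to KKR. So are two ideas that we keep: reducing to pay-as-bid payments (their Lemma~3.1) and examining the first departure from the Dutch auction. Their framework builds on \citet{AL}, who derive pay-as-bid payments from credibility in a similar way. The lower bound on bidders' rents is the standard one of \citet{Myerson}, in the discrete form of \citet{Elkind}. We prove everything that the theorem requires.

Closest in spirit to Lemma~\ref{lem:pool} is the work of \citet{HPZ}. They show that revenue maximization under information leakage requires minimal rents and an equilibrium in which bidders ignore what leaks. They also show that a Dutch auction with one mover at a time has this property, whereas a first-price auction need not. Our lemma turns a related observation into a restriction on each node of the game tree.

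Descending protocols also arise from privacy requirements \citep{HH}. In particular, \citet{NO} show that a privacy axiom forces the first informative question of a second-price protocol to separate the top value from the rest. Here such questions are forced by incentives. Finally, \citet{Marsh} shows that one game can have both shill-proof and non-shill-proof equilibria. Like KKR, we always consider a game together with a chosen equilibrium.

\subsection{Outline of the Paper}

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:ssp} presents the two lemmas and the theorem. Section~\ref{sec:discussion} explains the corrections. Appendix~\ref{app:ssp} contains the complete proof of the theorem, and Appendix~\ref{app:discussion} classifies the closing stages.

\section{Model}\label{sec:model}

\subsection{Bidders -- Real and Shill}

One item, worthless to the seller, is offered to $N\ge2$ bidders. Independently of the others, each bidder is real with probability $p>0$ and is otherwise a shill. Real bidders have quasilinear utility and i.i.d.\ private values with support $\vartheta=\{0=\theta^1<\dots<\theta^M\}$, where $M\ge2$. Shills maximize the total paid by real bidders and are assigned type $0$.

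The types $\theta_1,\dots,\theta_N$ are thus i.i.d.\ with full support on $\vartheta$. Let $F(A)$ be the probability that a type lies in $A\subseteq\vartheta$. We write $v^-$ and $v^+$ for the values just below and just above $v$, and $(\theta_i,0)$ for the profile in which all rivals of $i$ have type $0$.

An \textbf{auction} is a finite extensive-form game with perfect recall, together with a pure-strategy equilibrium.\footnote{Our uniqueness proof uses only the Bayes--Nash conditions, which are the ones in KKR's formal Definition~A.1. For the Dutch auction we also verify sequential rationality. Theorem~\ref{thm:main} therefore holds for perfect Bayesian equilibrium as well.} Each terminal history gives the item to at most one bidder and specifies a transfer, of either sign, from each bidder. Let $x(\theta)$ and $t(\theta)$ be the allocation and transfers when real bidders with types $\theta$ follow the equilibrium. The auction is \textbf{public} if every bidder observes all earlier actions.

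\subsection{Auction Environment}

All auctions are assumed to be ex-post \textbf{individually rational}, so that $t_i(\theta)\le\theta_ix_i(\theta)$, and \textbf{monotone}, in the sense that
\begin{equation}\label{eq:mono}
x_j(\theta)=0\quad\Longrightarrow\quad \sum_k t_k(0,\theta_{-j})\le\sum_k t_k(\theta).
\end{equation}
This is the total-transfer version of monotonicity in KKR's Section~2.2, imposed only on losing bidders. Section~\ref{ss:mono} relates it to their other version.

Label the bidders in order of tie-breaking priority, and write $(v,i)\rhd(w,j)$ if $v>w$, or if $v=w$ and $i<j$. As in KKR's Section~3.1, an \textbf{orderly} auction with reserve $r\in\vartheta$ gives the item to the bidder whose pair $(\theta_i,i)$ ranks highest if her value is at least $r$, and otherwise does not sell. An auction is \textbf{optimal} if no auction collects more in expectation from real bidders. We do not assume that the value distribution is regular.

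\subsection{Shill-Proofness}

\begin{definition}
An auction is \textbf{strongly shill-proof} if shills play like real bidders of value $0$ and, for every set of shills and all values of the real bidders, no joint deviation by the shills increases the total paid by real bidders.
\end{definition}

The rivals of bidder $i$ might all be shills, and they can imitate any types. Strong shill-proofness therefore implies
\begin{equation}\label{eq:ssp}
t_i(\theta)\le t_i(\theta_i,0)\qquad\text{for all $i$ and $\theta$.}
\end{equation}

\subsection{Pruning}

Following KKR and \citet{AL}, we disregard redundant moves. A public auction is always taken to be \textbf{pruned}: histories that no type profile reaches are deleted, moves with only one remaining action are skipped, and play ends once the outcome is determined.

A bidder's action depends only on her type and the history. Hence the profiles that reach a history $h$ form a product $\Theta(h)=\prod_k\Theta_k(h)$. If $j$ moves at $h$, her actions partition $\Theta_j(h)$ into at least two cells. We identify each action with its cell.

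\section{Strongly Shill-Proof Auctions}\label{sec:ssp}

\subsection{Direct Mechanisms}

Fix a reserve $r$. Let $X_i(v)$ be the probability that bidder $i$ wins with value $v$ under the orderly allocation; it is nondecreasing in $v$. Define rents and, when $X_i(v)>0$, prices by
\begin{equation}\label{eq:prices}
U_i^*(v)=\sum_{w<v}(w^+-w)X_i(w),\qquad b_i(v)=v-\frac{U_i^*(v)}{X_i(v)}.
\end{equation}
Since $0\le U_i^*(v)\le vX_i(v)$, we have $0\le b_i(v)\le v$. The \textbf{first-price rule} with reserve $r$ uses the orderly allocation, charges a winner $i$ the price $b_i(\theta_i)$, and charges losers nothing.\footnote{These are the prices given by KKR's interim transfer formula (their Lemma~B.2) at the start of the game.} It gives type $v$ the expected utility $U_i^*(v)$.

\begin{lemma}[Payments]\label{lem:pay}
An orderly, optimal, strongly shill-proof auction has reserve $r>0$ and implements the first-price rule.
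\end{lemma}

Shill-proofness says that the winner pays no more than she would against absent rivals, and monotonicity says that she pays no less. Optimality then determines the amount.

\subsection{Indirect Mechanisms}

Suppose that $v>r>0$. By \eqref{eq:prices}, a bidder with value $v$ earns the same from bidding as $v$ and from bidding as $v^-$:
\begin{equation}\label{eq:indiff}
X_i(v)\bigl(v-b_i(v)\bigr)=X_i(v^-)\bigl(v-b_i(v^-)\bigr)=U_i^*(v)>0.
\end{equation}
This indifference limits what her rivals may reveal.

\begin{lemma}[Pooling]\label{lem:pool}
Consider a public auction that implements the first-price rule with reserve $r>0$. Fix a bidder $i$ and a value $v>r$. For $k\ne i$, let $L_k=\{w\in\vartheta:(v,i)\rhd(w,k)\}$ be the set of types of $k$ that lose to $(v,i)$. Suppose that a bidder $j\neq i$ moves at a history $h$ with
\[
v,v^-\in\Theta_i(h)\qquad\text{and}\qquad L_k\subseteq\Theta_k(h)\ \text{ for all }k\ne i.
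\]
Then all types in $L_j$ take the same action at $h$.
\end{lemma}

Exactly one type of $j$ loses to $(v,i)$ but beats $(v^-,i)$, namely the largest type in $L_j$. An action that rules out this type removes part of the risk of shading. On seeing such an action, bidder $i$ would strictly prefer the lower bid.

\subsection{Dutch Auctions}

Call $(v,i)$ an \textbf{offer} if $X_i(v)>0$. For $r>0$, the offers are the pairs with $v\ge r$. For $r=0$, they are the pairs with $v>0$ together with $(0,1)$.

\begin{definition}
The \textbf{Dutch auction} with reserve $r$ goes through the offers in decreasing $\rhd$-order. At $(v,i)$, bidder $i$ may buy at price $b_i(v)$, which ends the auction. She does so if and only if her type is at least $v$. The \textbf{closing stage} begins when at most one offer with $v>r$ remains.
\end{definition}

For $r>0$, the closing stage consists of $(r,1),\dots,(r,N)$, preceded by $(r^+,N)$ if $r<\theta^M$.

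\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item For every reserve, the Dutch auction is strongly shill-proof.
\item Let a public, orderly, optimal auction with reserve $r$ be strongly shill-proof. Then it has the same allocation and transfers as the Dutch auction with reserve $r$ at every type profile, and it is that Dutch auction, move for move, until the closing stage.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
Part (i) holds because a shill can only pre-empt a sale. For part (ii), Lemma~\ref{lem:pay} gives the outcomes. Suppose that play has been Dutch so far and that $j$ moves next. Apply Lemma~\ref{lem:pool} to the first remaining offer addressed to someone other than $j$. All of $j$'s types below that offer must pool. She therefore has something to reveal only if the next offer is hers, and she can reveal only whether she accepts it.
\end{proof}

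\section{Discussion}\label{sec:discussion}

\subsection{The Closing Stage}

KKR state part (ii) without an exception for the closing stage. The exception is needed.

\begin{example}\label{ex:closing}
Let $N=2$ and $\vartheta=\{0,1\}$. Bidder 2 announces whether she would pay $1$. Then, whatever she said, bidder 1 does the same. The item goes at price $1$ to bidder 1 if she said yes, and otherwise to bidder 2 if she said yes.

Truthful answers are sequentially rational and give the seller the entire surplus. The auction is public, orderly, optimal, pruned, and monotone in both of KKR's senses. A shill in position 2 cannot affect what bidder 1 pays, and a shill in position 1 can only pre-empt a sale, so the auction is strongly shill-proof. It is not a Dutch auction, because it continues after bidder 2 says yes.
\end{example}

Case~1 of KKR's proof excludes a change in the order of moves by arguing that the winner's price is strictly below her value. At the reserve, the two are equal. The next result describes all of the resulting freedom.

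\begin{proposition}\label{prop:closing}
Consider a pruned public game with strategies that implement the first-price rule with reserve $r>0$, in which shills play as type $0$. These strategies form a Bayes--Nash equilibrium if and only if
\begin{enumerate}[(a)]
\item the game is the Dutch auction until the closing stage; and
\item if $r<\theta^M$, then in the closing stage only bidder $N$ moves until her actions have ruled out at least one of her types $r$ and $r^+$.
\end{enumerate}
Every such auction is strongly shill-proof.
\end{proposition}

For instance, the $N$ questions at the reserve can be asked in any order, with the item going to the highest-priority bidder who says yes. All of these auctions earn the same revenue as the Dutch auction.

\subsection{Monotonicity}\label{ss:mono}

KKR's other version of monotonicity says that if $t_i(\theta)>0$, then lowering any one type does not increase $t_i$. In an orderly auction where winners pay positive amounts and losers pay nothing, this implies \eqref{eq:mono}. Read literally, however, it says nothing about a profile at which the winner pays zero, and that leaves room for other auctions.

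\begin{example}\label{ex:mono}
Let $N=2$, with types $0,2,3$ having probabilities $\frac12,\frac14,\frac14$. The virtual values are $-2,1,3$, so the Dutch auction with reserve $2$ is optimal \citep{Myerson,Elkind}. Its first price is $b_1(3)=\frac94$. Change it as follows. If bidder 1 accepts the first offer, ask bidder 2 whether her value is $3$. Charge bidder 1 nothing if the answer is yes, and charge her $3$ otherwise.

The expected price is still $\frac94$, and bidder 2 is willing to answer truthfully. A shill who answers yes only loses revenue. The auction is public, orderly, optimal, individually rational, and strongly shill-proof, and it satisfies the literal condition above. Yet it violates \eqref{eq:mono} at $\theta=(3,3)$ and is not pay-as-bid.
\end{example}

\appendix

\section{Strongly Shill-Proof Auctions (Section~\ref{sec:ssp}) Appendix}\label{app:ssp}

\subsubsection*{Proof of Theorem~\ref{thm:main}(i).}

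The first offer accepted is the highest pair $(\theta_i,i)$, if that pair is an offer. So the Dutch auction implements the first-price rule, which is individually rational and monotone. A bidder who is called on knows that all earlier offers were declined, so the information structure is immaterial.

Consider a real bidder $i$ with value $u$. If she waits for the offer $(w,i)$, it arrives with probability $X_i(w)$. Accepting it gives her the expected payoff
\begin{equation}\label{eq:pi}
\pi(w)=U_i^*(w)+(u-w)X_i(w).
\end{equation}
If $(w,i)$ is not an offer, this expression is $0$, the payoff from never accepting. By \eqref{eq:prices},
\[
\pi(w)-\pi(w^-)=(u-w)\bigl(X_i(w)-X_i(w^-)\bigr).
\]
Thus $\pi$ starts at $\pi(0)\ge0$, weakly rises until $w=u$, and weakly falls afterward. Once the offer $(v,i)$ is reached, stopping at $w\le v$ is worth $\pi(w)/X_i(v)$. This is maximized at $w=\min\{u,v\}$, as her strategy prescribes.

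Shills decline every offer, except possibly a final offer $(0,1)$ that raises no revenue in any case. At any history and for any values, a shill who accepts makes revenue $0$. Prices are nonnegative, so no deviation helps the shills.
\qed

\subsubsection*{Proof of Lemma~\ref{lem:pay}.}

Let $U_i(v)$ be the expected utility of a real bidder $i$ with value $v$. Individual rationality gives $U_i(0)\ge0$. Type $v$ can imitate $v^-$, so $U_i(v)\ge U_i(v^-)+(v-v^-)X_i(v^-)$. Hence $U_i\ge U_i^*$. Expected revenue is expected surplus minus the expected utility of real bidders, and the Dutch auction with reserve $r$ has the same surplus and utilities $U_i^*$. Optimality therefore forces $U_i=U_i^*$. It also forces $r>0$: raising the reserve from $0$ to $\theta^2$ loses no surplus, raises no rent, and lowers the rents of bidder 1.

A type below $r$ never wins and has expected utility $0$. Her transfer is nonpositive at every profile and has mean zero, so it is always zero. This settles the profiles with no sale.

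Now let $i$ win at $\theta$. She still wins as her rivals' types are set to $0$ one at a time, so
\[
t_i(\theta_i,0)\;=\;\sum_k t_k(\theta_i,0)\;\le\;\sum_k t_k(\theta)\;\le\;t_i(\theta)\;\le\;t_i(\theta_i,0).
\]
The four steps use, in order, that type $0$ pays nothing, monotonicity \eqref{eq:mono}, that losers' transfers are nonpositive, and shill-proofness \eqref{eq:ssp}. Equality holds throughout. So losers pay nothing and the winner pays $t_i(\theta_i,0)$. Finally, $X_i(v)(v-t_i(v,0))=U_i^*(v)$ gives $t_i(v,0)=b_i(v)$ for $v\ge r$.
\qed

\subsubsection*{Proof of Lemma~\ref{lem:pool}.}

Let $L_k^-$ be $L_k$ without its largest element. These are the types of $k$ that lose to $(v^-,i)$, and they include $0$. Since $v^-\ge r$,
\[
X_i(v)=\prod_{k\ne i}F(L_k),\qquad X_i(v^-)=\prod_{k\ne i}F(L_k^-).
\]
Suppose that the types in $L_j$ do not all act alike at $h$. Then some action $a$ is taken by a type in $L_j$ but not by the largest one. Let $A$ be the set of types in $L_j$ that take $a$, so that $\emptyset\ne A\subseteq L_j^-$.

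Let bidder $i$, with value $v$, deviate as follows: if play reaches $h$ and $j$ takes $a$, she continues as type $v^-$. Her types $v$ and $v^-$ act alike before $h$, so on this event she obtains the outcome of type $v^-$. Elsewhere nothing changes.

Without the deviation, this event occurs and she wins exactly when $\theta_j\in A$ and $\theta_k\in L_k$ for all $k\ne i,j$. With the deviation, each such $L_k$ is replaced by $L_k^-$, while $A$ stays the same. The two probabilities are
\[
X_i(v)\,\frac{F(A)}{F(L_j)}\qquad\text{and}\qquad X_i(v^-)\,\frac{F(A)}{F(L_j^-)},
\]
and her payoffs from winning are $v-b_i(v)$ and $v-b_i(v^-)$, respectively. Losers pay nothing, so by \eqref{eq:indiff} the deviation gains
\[
U_i^*(v)\,F(A)\left(\frac1{F(L_j^-)}-\frac1{F(L_j)}\right)>0.
\]
This contradicts equilibrium.
\qed

\subsubsection*{Proof of Theorem~\ref{thm:main}(ii).}

By Lemma~\ref{lem:pay}, the auction implements the first-price rule with $r>0$. For the moves, we use induction on the number $m$ of declined offers, starting at the root with $m=0$. Suppose that $h$ is a history with
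\[
\Theta_k(h)=\{w:(w,k)\text{ is not among the first $m$ offers}\}\qquad\text{for all }k,
\]
and that the next two offers have values above $r$. Some profiles in $\Theta(h)$ lead to a sale and some do not, so some bidder $j$ moves at $h$.

Let $(v,i)$ be the first remaining offer with $i\ne j$. Consecutive offers go to different bidders, so it is one of the next two, and $v>r$. Every pair ranked at or below $(v,i)$ is still possible at $h$. Lemma~\ref{lem:pool} therefore applies, and all types in $L_j$ act alike.

The move at $h$ has at least two cells, so $L_j\ne\Theta_j(h)$. Hence $(v,i)$ is not the next offer. The next offer is some $(u,j)$, and $L_j=\Theta_j(h)\setminus\{u\}$. The two cells must then be $\{u\}$ and $L_j$. After $\{u\}$, bidder $j$ wins at price $b_j(u)$ whatever the other types are, so the auction ends. After $L_j$, the induction hypothesis holds for $m+1$. This is the move of the Dutch auction.
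\qed

\section{Discussion (Section~\ref{sec:discussion}) Appendix}\label{app:discussion}

\subsubsection*{Proof of Proposition~\ref{prop:closing}.}

\textbf{Necessity.}
The induction above uses only equilibrium and the first-price rule, so it proves (a). For (b), consider a history $h$ at which, for the first time in the closing stage, a bidder $j\ne N$ moves. Then $\Theta_k(h)=\{w:w\le r\}$ for all $k\ne N$. If $r,r^+\in\Theta_N(h)$, Lemma~\ref{lem:pool} with $(v,i)=(r^+,N)$ shows that all of $\Theta_j(h)$ acts alike. This contradicts pruning.

\textbf{Sufficiency.}
A real bidder $i$ with value $u$ earns $\pi(u)$ from her prescribed strategy, where $\pi$ is as in \eqref{eq:pi}. Recall that $\pi(u)\ge\max\{0,\pi(w)\}$ for all $w$. A deviation that accepts an offer $(w,i)$ before the closing stage earns $\pi(w)$.

Any other deviation declines all of those offers. By (b), before any rival moves in the closing stage, her actions leave at most one of her types $w\ge r$ possible. If they leave none, she earns $0$. Otherwise, whenever she wins, the terminal history is the one reached by $(w,\theta_{-i})$. She thus wins with probability at most $X_i(w)$ and pays $b_i(w)$, earning at most $\max\{0,\pi(w)\}$. No deviation is profitable.

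Finally, any play by the shills leads to the outcome of some profile with the same real values. If a real bidder wins at that profile, she also wins, at the same price, when the shills' types are $0$. If no real bidder wins, revenue is $0$. So the shills cannot gain, even when they know the values.
\qed

\end{document}
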